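\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ci}{\mathcal C^{<\infty}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
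\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\begin{document}

\title{Maximal Hardy Fields of Analytic Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a maximal Hardy field all of whose germs are analytic. There are also maximal analytic Hardy fields that are not maximal smooth, and maximal smooth Hardy fields that are not maximal. These results are proved in ZFC and answer questions of Aschenbrenner, van den Dries, and van der Hoeven. We also determine the perfect hull of any unbounded d-maximal Hardy field, and show that the perfect hull of a Hardy field need not be differentially algebraic over it.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A {\em Hardy field}\/ is a field of germs at $+\infty$ of differentiable real functions that is closed under differentiation. It is {\em smooth}\/ if its germs have $\Cc^\infty$-representatives, and {\em analytic}\/ if they have real analytic representatives. This gives three notions of maximality. A Hardy field is {\em maximal}\/ if no Hardy field properly contains it; it is {\em maximal smooth}\/ if it is maximal among the smooth Hardy fields; and it is {\em maximal analytic}\/ if it is maximal among the analytic ones.

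The known structure theory is the same for all three kinds. Such fields are elementarily equivalent to the differential field of transseries \cite{ADHmax} and are $\eta_1$-ordered~\cite{AD,ADHfgh}. Each of them contains a copy of every short $H$-field with small derivation and archimedean constant field \cite{ADshort}, and the three classes have the same intersection \cite{ADHrel}. How the classes themselves are related has been open. The introduction of \cite{ADHfgh} leaves undecided, even under the Continuum Hypothesis~(CH), whether maximal smooth Hardy fields are maximal. Aschenbrenner and van den Dries \cite[Theorem~B]{AD} proved that a maximal analytic Hardy field is dense in each of its Hardy field extensions. They asked whether such a field can {\em ever}\/ be maximal, and remarked that the answer might depend on set theory. It does not. Let $\fc=2^{\aleph_0}$.

\begin{theoremA}
There is a maximal Hardy field that is analytic. In fact, every analytic Hardy field $H\supseteq\R$ of countable differential transcendence degree over $\R$ is contained in $2^{\fc}$ such fields.
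\end{theoremA}

\noindent
Thus there is a scale of analytic orders of growth to which no further germ can be adjoined, however little regularity is asked of it. The construction also separates the three notions of maximality, and produces maximal Hardy fields at the opposite extreme from Theorem~A.

\begin{theoremB}
There exist:
\begin{enumerate}
\item[\rm(i)] a maximal analytic Hardy field that is not maximal smooth;
\item[\rm(ii)] an analytic Hardy field that is maximal smooth but not maximal;
\item[\rm(iii)] a maximal Hardy field that is smooth and whose analytic germs are all differentially algebraic over $\R$;
\item[\rm(iv)] a maximal Hardy field whose smooth germs are all differentially algebraic over $\R$.
\end{enumerate}
\end{theoremB}

\noindent
The germs that a maximal analytic Hardy field can miss are limits. Call a Hardy field $H$ {\em bounded}\/ if one continuous germ dominates all its elements. Let $\cl(H)$ be the set of continuous germs $y$ such that for each $\eps>0$ in $H$ there is an $h\in H$ with~$|y-h|\le\eps$. The {\em perfect hull}\/ $\Ex(H)$ is the intersection of the maximal Hardy fields containing $H$. Boshernitzan showed that $\Ex(H)$ is differentially algebraic over~$H$ if $H$ is bounded; see \cite[\S14]{B82} and \cite[Theorem~5.20]{ADHof}. In particular $\Ex(H)=H$ if $H$ is bounded and {\em d-maximal}, that is, without proper differentially algebraic Hardy field extensions. In the unbounded case we have:

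\begin{theoremC}
If $H$ is an unbounded Hardy field, then $\cl(H)$ is a Hardy field contained in $\Ex(H)$. If moreover $H$ is d-maximal, then $\Ex(H)=\cl(H)$, and this Hardy field is d-maximal.
\end{theoremC}

\begin{corD}
Every bounded Hardy field is contained in the perfect hull of an analytic Hardy field. Hence there are analytic Hardy fields $H$ such that $\Ex(H)$ is neither smooth nor differentially algebraic over $H$.
\end{corD}

\noindent
So boundedness cannot be dropped from Boshernitzan's theorem. Theorem~C also implies that under the Open Coloring Axiom all maximal Hardy fields are complete (Corollary~\ref{cor:oca}), whereas under CH none is \cite[Section~7]{AD}. Everything else in this paper is proved in ZFC.

\medskip\noindent
The field $M$ of Theorem~A is an unbounded increasing union of bounded Hardy fields $K_\alpha$. Any germ $y$ that can be adjoined to $M$ has, for large $\alpha$, a ``standard part''~$a_\alpha$ in $K_\alpha$, and the problem is to force the $a_\alpha$ to stabilize. To this end we give the generators of $K_\alpha$ tiny bumps with enormous derivatives of high order, placed on a sparse sequence of intervals. Every element of $K_\alpha$ that is differentially transcendental over the earlier fields then has large derivatives on these intervals, whereas $y$ does not. This alone proves nothing, since $y-a_\alpha$ might be much larger than the bumps. So we also build a gap just above $K_\alpha$ that forces $y-a_\alpha$ to be much {\em smaller}\/ than the bumps on the chosen intervals.

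Several ingredients have precedents. Transexponential germs in Hardy fields go back to Sj\"odin \cite{Sj} and Boshernitzan \cite{B86}, and our gap is modeled on those of Rothberger \cite{Roth}. Whitney approximation of a single differentially transcendental germ is used in \cite[Section~2]{AD}. Standard parts and lifts of differential residue fields inside an $H$-field were studied by Pynn-Coates \cite{PC}.

\subsection*{Organization of the paper}
Section~\ref{sec:trans} lists the results we quote and constructs the gap just mentioned. In Section~\ref{sec:deform} we prove a Hensel lemma for rings of germs, which lets us perturb all generators of a bounded Hardy field at once. Section~\ref{sec:control} contains the estimates on higher derivatives. In Section~\ref{sec:main} we prove Theorem~A and parts (iii), (iv) of Theorem~B. Section~\ref{sec:hull} treats perfect hulls and completes the proof of Theorem~B.

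\section{Transexponential Germs}\label{sec:trans}

\subsection*{Notation}
We let $j,k,m,n$ range over $\N=\{0,1,2,\dots\}$. Let $\Cc$ be the ring of germs at $+\infty$ of continuous real functions, let $\Cc^r$ ($r\in\N\cup\{\infty,\omega\}$) be its subring of germs of $\Cc^r$-functions, and put $\Ci:=\bigcap_n\Cc^n$. Hardy fields are the differential subfields of $\Ci$. We denote a germ and a chosen representative by the same letter, and $x$ is the germ of the identity. An inequality between germs is meant to hold eventually, that is, for all large arguments. We write $f\preceq g$, $f\prec g$, $f\sim g$ for $f=O(g)$, $f=o(g)$, $f/g\to1$, and $f^\dagger:=f'/f$. With $\exp_n$ the $n$th iterate of $\exp$,
$$f\ll g\quad:\Longleftrightarrow\quad \exp_n|f|\le g\ \text{ for all $n$}.$$
For $X\subseteq\Cc$, ``$X\le g$'' means that $f\le g$ for all $f\in X$, and likewise with $\prec$ and $\ll$. We call $X$ {\em bounded}\/ if $X\le g$ for some $g\in\Cc$. A germ is {\em hardian}\/ if it lies in a Hardy field, and {\em $H$-hardian}\/ if it lies in a Hardy field containing $H$. The prefix ``d'' stands for ``differentially'' or ``differential''.

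Exponentials, logarithms, and real roots can be adjoined to any Hardy field, and a hardian $h\preceq1$ satisfies $h'\prec1$; see \cite{Ros}. Applying the latter to $1/h$ and to $|h|^{1/2}$ gives, for hardian $h$:
\begin{equation}\label{eq:der}
|h'|\le 1+h^2,\qquad\text{and}\qquad |h'|\le|h|^{1/2}\ \text{ if $h\prec1$.}
\end{equation}
A {\em gauge}\/ is a hardian germ $\ell$ with $\ell/x\to+\infty$; then $\ell'\to+\infty$.

Let $\fb$ be the least size of a subset of $\N^\N$ that is unbounded under eventual domination. It is a regular cardinal with $\aleph_1\le\fb\le\fc$, see \cite{Blass}, and a union of fewer than~$\fb$ bounded subsets of $\Cc$ is bounded. By recursion we fix an unbounded family~$(\sigma_\alpha)_{\alpha<\fb}$ of strictly increasing maps $\N\to\N$ such that for $\alpha<\beta$ we have $\sigma_\beta(m)\ge\sigma_\alpha(2m)$ for all large $m$. Then for each $\tau\in\N^\N$ and all sufficiently large~$\alpha<\fb$,
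\begin{equation}\label{eq:scale}
\sigma_\alpha(m)\ge\tau(m)\ \text{ for infinitely many $m$.}
\end{equation}

\subsection*{Quoted results}
An {\em $H$-field}\/ is an ordered differential field, with constant field $C$, such that $h>C$ implies $h'>0$, and each element of the convex hull of $C$ differs from a constant by an element infinitesimal relative to $C$. The notion of a {\em closed}\/ $H$-field enters only through (F1) and (F2) below.
\begin{enumerate}
\item[(F1)] A d-maximal Hardy field is a closed $H$-field with constant field $\R$ \cite[Theorem~11.19]{ADHmax}.
\item[(F2)] A closed $H$-field has no proper d-algebraic $H$-field extension with the same constant field \cite[16.0.3]{ADH}.
\item[(F3)] If $K$ is a Hardy subfield of a d-maximal Hardy field $H$, then the {\em d-closure}\/ $\{h\in H:\text{$h$ is d-algebraic over $K$}\}$ of $K$ in $H$ is d-maximal \cite[Corollary~6.1]{ADHrel}.
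\item[(F4)] A d-algebraic Hardy field extension of a smooth (analytic) Hardy field is smooth (analytic) \cite[Section~7]{ADHmax}.
\item[(F5)] If the Hardy field $H$ is bounded, then so are its d-algebraic Hardy field extensions, and so is $H\<f\>$ for $H$-hardian $f$ \cite[Lemma~2.1]{AD}.
\item[(F6)] Let $\eps\in\Cc$ be eventually positive. For $f\in\Ci$ there is $g\in\Cc^\omega$ with $|(f-g)^{(k)}|\le\eps$ for each $k$. For $f\in\Cc^\infty$ there is $g\in\Cc^\omega$ such that for all large $t$ we have $|(f-g)^{(k)}(t)|\le\eps(t)$ for all $k\le 2t$. These are forms of Whitney's approximation theorem \cite{Wh}; see \cite[Section~1]{AD}.
\end{enumerate}

\subsection*{Producing hardian germs}
{\it In the rest of this section $H$ is a Hardy field.}\/ The first lemma and its corollary are essentially known; cf.~\cite{B82,Sj} and \cite[Section~5]{ADHfgh}.

\begin{lemma}\label{lem:dom}
Let $y=y_0,y_1,y_2,\dots$ be eventually positive germs in $\Ci$ such that $y_{n+1}=y_n^\dagger$, $H\prec y_n$, and $y_{n+1}^m\prec y_n$ for all $m,n$. Then $y$ is $H$-hardian and d-transcendental over $H$, and each element of $H\<y\>$ is $\preceq y^m$ for some $m$.
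\end{lemma}
\begin{proof}
Put $Y_0:=Y$ and $Y_{n+1}:=Y_n^\dagger$. From $Y_n'=Y_nY_{n+1}$ we get $Y^{(n)}\in\Z[Y_0,\dots,Y_n]$. So for nonzero $P\in H\{Y\}$ we have $P(y)=p(y_0,\dots,y_r)$ with $p$ a nonzero polynomial over $H$. By hypothesis the lexicographically largest term of $p$ dominates the others: $P(y)\sim hy_0^{i_0}\cdots y_r^{i_r}$ with $h\in H^\times$. All claims follow.
\end{proof}

\begin{cor}\label{cor:dom}
The conclusion of Lemma~\ref{lem:dom} holds for every hardian $y$ with $x\ll y$ and $H\ll y$.
\end{cor}
\begin{proof}
The germ $w:=\log y$ is hardian and $\log w$ is a gauge, so $w\le w'\le1+w^2$. Hence $y^\dagger=w'$ satisfies the same hypotheses as $y$, and $(y^\dagger)^m\prec y$ for all $m$. Now iterate.
\end{proof}

\noindent
Fix a smooth bijection $A\colon[1,\infty)\to[0,\infty)$ with $A'>0$ and $A(\ex^t)=A(t)+1$. (Choose $A$ on $[1,\ex]$ equal to $t-1$ near $1$ and to $\log t$ near $\ex$, and extend.) Let $T$ be its inverse, so $T(t+1)=\ex^{T(t)}$. For $k\ge1$,
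\begin{equation}\label{eq:abel}
A^{(k)}\preceq1,\qquad A'\succeq x^{-2},\qquad T'\succeq1,\qquad T^{(k)}\preceq T^{4k}.
\end{equation}
Indeed, differentiating $A(t)=A(\log t)+1$ shows that $\mu:=\max_{1\le i\le k}|A^{(i)}|$ satisfies $\mu(t)\le\mu(\log t)$ for large $t$, and that $t^2A'(t)\ge(\log t)^2A'(\log t)$ for $t\ge\ex$. This gives the first two estimates. The others follow, since $T'=1/A'(T)$ and $A'(T)^{2k-1}T^{(k)}$ is a polynomial in $A'(T),\dots,A^{(k)}(T)$.

Call $f\in\Ci$ {\em admissible}\/ if $f'\ge1$ and for each $k$ there is an $n$ with $|f^{(k)}|\le\exp_nf$. Call $\kappa\in\Cc^\infty$ a {\em clock}\/ if $\kappa\to+\infty$, $\kappa'\ge0$, and $\kappa^{(k)}\preceq1$ for all $k\ge1$. Neither needs to be hardian. For such $f$ and $\kappa$ put
$$\exp_\kappa f\ :=\ T\circ(A\circ f+\kappa).$$
Then $x,f\ll\exp_\kappa f$, and $\exp_\kappa f\ll\exp_\lambda f$ if $\lambda$ is a clock with $\lambda-\kappa\to+\infty$.

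\begin{lemma}\label{lem:clock}
If $f$ is admissible and $\kappa$ is a clock, then $\exp_\kappa f$ is hardian.
\end{lemma}
\begin{proof}
Put $p:=A\circ f+\kappa$ and $u_n:=T\circ(p-n)$, so $u_0=\exp_\kappa f$, $u_{n+1}=\log u_n$, and $f\ll u_n$. Let $\cR_n$ be the differential ring of all $g\in\Ci$ with $g^{(k)}\preceq u_n^{1/m}$ for all~$k$ and all $m\ge1$. By \eqref{eq:abel} we have $p'\succeq f^{-2}$, and for $k\ge1$ we have $p^{(k)}\preceq\exp_mf$ for some $m$. Consider the positive germ
$$v_n\ :=\ u_n^\dagger\ =\ u_{n+1}'\ =\ T'(p-n-1)\,p'.$$
Again by \eqref{eq:abel}, the germs $1/v_n$ and $v_n^{(k)}$ are each bounded by a power of $u_{n+1}$. So $v_n$ is a unit of $\cR_n$.

Put $y_0:=u_0$. We show by induction on $n\ge1$ that $y_n:=y_{n-1}^\dagger$ is defined and lies in $u_n'+\cR_n$. This is clear for $n=1$. If it holds for $n$, then $y_n=u_nv_n(1+\rho)$ with~$\rho\in u_n^{-1}\cR_n$. The set $u_n^{-1}\cR_n$ is closed under differentiation and consists of germs~$\prec1$. Hence $y_n$ is eventually positive and $(1+\rho)^\dagger\in\cR_{n+1}$. Also $v_n=u_{n+1}v_{n+1}$ gives $v_n^\dagger=v_{n+1}+v_{n+1}^\dagger\in\cR_{n+1}$. Thus
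$$y_{n+1}\ =\ u_{n+1}'+v_n^\dagger+(1+\rho)^\dagger\ \in\ u_{n+1}'+\cR_{n+1}.$$
It follows that $u_n^{1/2}\le y_n\le u_n^2$ for all $n$, so Lemma~\ref{lem:dom} applies with $H=\R$.
\end{proof}

\begin{cor}\label{cor:clocks}
Let $f$ be admissible, with each element of $H$ at most $\exp_nf$ for some~$n$. Let $(\kappa_i)$ be a family of clocks such that $|\kappa_i-\kappa_{i'}|\to\infty$ for $i\ne i'$. Then the germs $\exp_{\kappa_i}f$ are d-algebraically independent over $H$ and generate a bounded Hardy field over $H$.
\end{cor}
\begin{proof}
Adjoin any finitely many of these germs in increasing order, using Lemma~\ref{lem:clock} and Corollary~\ref{cor:dom}. Since $\kappa_i\preceq x$, the resulting fields are all $\le T\circ(A\circ f+x^2)$.
\end{proof}

\noindent
Fix a smooth nondecreasing $\theta\colon\R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\begin{lemma}\label{lem:stairs}
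Let $s_0<s_1<\cdots$ and $W_0,W_1,\dots$ be natural numbers. There is a smooth nondecreasing $S\colon\R\to[0,\infty)$ such that for all $j$,
$$S(s_j-1)=W_0+\dots+W_{j-1},\qquad S(s_j)=W_0+\dots+W_j,$$
and such that $\ell+S$ is admissible for every gauge $\ell$.
\end{lemma}
\begin{proof}
Put $S(t):=\sum_j\sum_{m=1}^{W_j}\theta\big(2^m(t-s_j)+2\big)$. The term with index $(j,m)$ rises from $0$ to $1$ on $[s_j-2^{1-m},s_j-2^{-m}]$. On this interval the other terms are constant and $S\ge m-1$. So for $k\ge1$ we have $|S^{(k)}|\le 2^{k(S+1)}\sup|\theta^{(k)}|$ everywhere. Together with \eqref{eq:der} this gives admissibility.
\end{proof}

\noindent
Taking $s_j=j$, $\ell=x^2$, and large $W_j$, we see that every germ in $\Cc$ is below an admissible germ. With Lemma~\ref{lem:clock} and Corollary~\ref{cor:dom} this recovers a theorem of Sj\"odin in the following form:

\begin{cor}\label{cor:gauge}
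If $H$ is bounded and $g\in\Cc$, then there is an $H$-hardian gauge $\ell$ with $g\ll\ell$ and $H\ll\ell$, d-transcendental over $H$, such that each element of $H\<\ell\>$ is~$\preceq\ell^m$ for some $m$.
\end{cor}

\subsection*{A gap that is wide on a sparse set}
Say that a Hardy field $L$ {\em approximates}\/ a Hardy field $F$ if for each $h\in F$ there is an $\tilde h\in L$ with $\tilde h-h\prec1$.

\begin{prop}\label{prop:gap}
Let $\ell$ be a gauge, with each element of $H$ at most $\exp_n\ell$ for some~$n$. Let $s_0<s_1<\cdots$ and $W_0,W_1,\dots$ be natural numbers with $s_j>W_0+\dots+W_{j-1}$ for all $j$. Then there is a bounded Hardy field $H^+\supseteq H$ such that whenever a Hardy field $L$ approximates $H^+$ and $z\in L$, $\ell\ll z$, we have
$$z(s_j)\ge W_j\quad\text{for all large $j$.}$$
\end{prop}
\begin{proof}
Let $f:=\ell+S$ with $S$ as in Lemma~\ref{lem:stairs}, and $t_j:=s_j-1$. For large $j$,
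$$f(s_j)\ \ge\ W_j,\qquad f(t_j)\ \le\ \ell(t_j)+t_j\ \le\ \exp\ell(t_j).$$
For $\alpha<\fb$ put $\kappa_\alpha(t):=\sum_m\theta\big(t-\sigma_\alpha(m)\big)$. This is a clock, and $\kappa_\alpha(t)\le m$ for $t\le\sigma_\alpha(m)$. If $\alpha<\beta$, then $\kappa_\beta\le\frac12\kappa_\alpha+O(1)$, so $\kappa_\alpha-\kappa_\beta\to\infty$. By Corollary~\ref{cor:clocks} the germs $u_\alpha:=\exp_{\kappa_\alpha}f$ generate a bounded Hardy field $H^+$ over $H$.

Let $L$ and $z$ be as stated. Since $\ell\ll z$, we can choose for each $m$ a number $\tau(m)\ge m$ among the $t_j$ with $z(\tau(m))\ge\exp_{m+1}f(\tau(m))$. By \eqref{eq:scale} there is an $\alpha$ with $\sigma_\alpha(m)\ge\tau(m)$ for infinitely many $m$. For large such $m$ and $t=\tau(m)$ we have $u_\alpha(t)\le\exp_mf(t)$, hence $z(t)\ge\exp u_\alpha(t)$. Take $\tilde u\in L$ with $\tilde u-u_\alpha\prec1$. Then $z(t)>\tilde u(t)$ for arbitrarily large $t$. As $L$ is a Hardy field, this holds for all large $t$. Thus $z\ge\tilde u\ge f$, and so $z(s_j)\ge W_j$ for all large $j$.
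\end{proof}

\section{Deforming Bounded Hardy Fields}\label{sec:deform}

\noindent
{\it In this section $\ell$ is a gauge and $e_n:=\exp_n\ell$.}\/ Note that $e_n'\ge e_n$ for $n\ge1$. Put
\begin{align*}
\cO=\cO_\ell\ &:=\ \big\{g\in\Ci:\ \text{for each $k$ there is an $n$ with $|g^{(k)}|\le e_n$}\big\},\\
\cI=\cI_\ell\ &:=\ \big\{g\in\Ci:\ \text{$|g^{(k)}|\le1/e_n$ for all $k,n$}\big\}.
\end{align*}
Then $\cO$ is a bounded differential subring of $\Ci$, $\cI$ is a differential ideal of $\cO$, and $\cO^\times+\cI\subseteq\cO^\times$. By (F6) every coset $g+\cI$ contains an analytic germ.

Let $L$ be a Hardy field containing $\ell$. By \eqref{eq:der}, whether $h\in L$ lies in $\cO$, or in~$\cI$, is decided by the condition for $k=0$ alone. So $L\cap\cO$ is a convex subring of $L$ with maximal ideal $L\cap\cI$, and $\ell\ll|h|$ for $h\in L\setminus\cO$.

\subsection*{A Hensel lemma}
The ring $\cO$ contains many oscillating germs, but the pair $(\cO,\cI)$ behaves like a henselian one:

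\begin{lemma}\label{lem:hensel}
Let $P\in\cO\{Y\}$ have order at most $r$, and put $S:=\partial P/\partial Y^{(r)}$. Suppose $y\in\cO$, $P(y)\in\cI$, and $S(y)\in\cO^\times$. Then $P(y+z)=0$ for some $z\in\cI$.
\end{lemma}
\begin{proof}
For $N>r$ the $(N-r)$th derivative of $P$ in $\cO\{Y\}$ has the form $SY^{(N)}+Q_N$ with $Q_N$ of order $<N$. Solving for $z^{(r+1)}$, we write the equation $P'(y+z)=0$ as a first-order system $\zeta'=\Phi(t,\zeta)$ in $\zeta=(z,\dots,z^{(r)})$. Here
$$\Phi(\,\cdot\,,0)\ =\ \big(0,\dots,0,-P(y)'/S(y)\big)\ \in\ \cI^{r+1}.$$
Use the maximum norm on $\R^{r+1}$. The coefficients of $P$ and the germs $y$, $1/S(y)$ lie in $\cO$. So there is an $n$ such that for large $t$ the map $\Phi(t,\,\cdot\,)$ is defined on the ball $|\zeta|\le1/e_n(t)$ and has Lipschitz constant $e_n(t)$ there.

Let $m\ge n+2$. Then $e_m^\dagger=e_{m-1}'\ge2e_n$, so for all large $t$,
$$\int_t^\infty\frac{e_n(s)}{e_m(s)}\,ds\ \le\ \frac1{2e_m(t)},\qquad |\Phi(t,0)|\ \le\ \frac{e_n(t)}{e_m(t)}.$$
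Hence for all large $a$ the operator sending $\zeta$ to $t\mapsto-\int_t^\infty\Phi(s,\zeta(s))\,ds$ maps the set of continuous $\zeta\colon[a,\infty)\to\R^{r+1}$ with $|\zeta|\le1/e_m$ into itself, and is a contraction for the norm $\sup e_m|\zeta|$. By uniqueness in the case $m=n+2$, the germ of its fixed point does not depend on $m$. So we obtain $z\in\Cc^{r+1}$ with $P'(y+z)=0$ such that $z,\dots,z^{(r)}$ are {\em negligible}, meaning $\preceq1/e_m$ for all $m$. In particular $S(y+z)\sim S(y)$, and the equation shows that $z\in\Ci$.

Let $N>r$, and suppose $z,\dots,z^{(N-1)}$ are negligible. The differential polynomial $SY^{(N)}+Q_N$ vanishes at $y+z$ and takes a value in $\cI$ at $y$. Subtracting, we find that $S(y+z)z^{(N)}$ is negligible, and hence so is $z^{(N)}$. Thus $z\in\cI$. Finally, $P(y+z)$ is constant and lies in $\cI$, so it is zero.
\end{proof}

\noindent
A {\em deformation}\/ of a Hardy field $K\subseteq\cO$ is a differential ring morphism $\iota\colon K\to\cO$ with $\iota(h)-h\in\cI$ for all $h\in K$. Then $\iota(h)\sim h$ for $h\ne0$, the image $\iota(K)$ is a Hardy field isomorphic to $K$, and $\iota^{-1}$ is a deformation of $\iota(K)$.

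\begin{prop}\label{prop:deform}
Let $H\subseteq K\subseteq\cO$ be Hardy fields, let $(b_i)$ be a d-transcendence basis of $K$ over $H$, and let $g_i\in b_i+\cI$ for each $i$. Then every deformation $\iota$ of $H$ extends to a deformation of $K$ that sends each $b_i$ to $g_i$.
\end{prop}
\begin{proof}
Consider a morphism from a differential subring of $K$ to $\cO$ that is congruent to the identity modulo $\cI$. It maps nonzero elements into $K^\times+\cI\subseteq\cO^\times$, so it extends to a deformation of the fraction field. This applies to the morphism extending $\iota$ by $b_i\mapsto g_i$. By Zorn it now suffices to treat the case $K=H\<y\>$ with $y$ d-algebraic over $H$.

Let $P\in H\{Y\}$ be irreducible of least order with $P(y)=0$, and let $S$ be its separant. Then $S(y)\ne0$, and if $Q\in H\{Y\}$ vanishes at $y$, then some $S^mQ$ lies in the differential ideal generated by $P$; see \cite[4.1]{ADH}. Write $Q^\iota$ for the result of applying $\iota$ to the coefficients of $Q$. We have $P^\iota(y)\in\cI$ and $S^\iota(y)\in\cO^\times$, so Lemma~\ref{lem:hensel} gives $\tilde y\in y+\cI$ with $P^\iota(\tilde y)=0$. As $S^\iota(\tilde y)$ is a unit, $Q(y)=0$ implies $Q^\iota(\tilde y)=0$. So $Q(y)\mapsto Q^\iota(\tilde y)$ is a well-defined morphism $H\{y\}\to\cO$ congruent to the identity modulo $\cI$, and the first paragraph applies.
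\end{proof}

\begin{cor}
Every bounded Hardy field is isomorphic to an analytic Hardy field.
\end{cor}
\begin{proof}
By (F5) we may assume the field contains $\R$, and by Corollary~\ref{cor:gauge} that it lies in $\cO$. Use Proposition~\ref{prop:deform} with $H=\R$ and analytic $g_i$, and then (F4).
\end{proof}

\subsection*{Layers}
The next lemma is where (F1) and (F2) are used.

\begin{lemma}\label{lem:unit}
Let $K\subseteq\cO$ be a d-maximal Hardy field containing $\ell$, and let $y\in\cO$ be $K$-hardian with $y\notin K+\cI$. Then $P(y)\in\cO^\times$ for all nonzero $P\in K\{Y\}$, and so $K\<y\>\subseteq\cO$.
\end{lemma}
\begin{proof}
Put $L:=K\<y\>$. The residue field $\bar L:=(L\cap\cO)/(L\cap\cI)$ is an ordered differential field extension of $K$. Suppose $h\in L\cap\cO$ and $h'\in\cI$. Then $h$ has a real limit $c$, and $h-c\in\cI$ because $\int_t^\infty1/e_m\le1/e_m(t)$ for $m\ge1$ and large $t$. So $\bar L$ has constant field $\R$. The two axioms for $H$-fields now pass from $L$ to $\bar L$, and to each differential subfield of $\bar L$ containing $\R$. The residue class of $y$ is not in $K$, so it is d-transcendental over $K$ by (F1) and (F2). Thus for $P\ne0$ the germ $P(y)$ lies outside the maximal ideal of $L\cap\cO$.
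\end{proof}

\noindent
A {\em layer with gauge $\ell$}\/ is a Hardy field that contains $\ell$ and is maximal among the Hardy fields contained in $\cO$.

\begin{lemma}\label{lem:layer}
Let $K$ be a layer with gauge $\ell$. Then:
\begin{enumerate}
\item[\rm(i)] $K$ is d-maximal;
\item[\rm(ii)] every $K$-hardian germ in $\cO$ lies in $K+\cI$;
\item[\rm(iii)] if $\iota$ is a deformation of $K$, then $\iota(K)$ is a layer with gauge $\iota(\ell)$, and $\cO_{\iota(\ell)}=\cO$, $\cI_{\iota(\ell)}=\cI$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $K$-hardian germ outside $\cO$ is d-transcendental over $K$ by Corollary~\ref{cor:dom}. This gives (i), and (ii) then follows from Lemma~\ref{lem:unit}. The equalities in (iii) hold because $\iota(\ell)\sim\ell$. Let $L$ be a Hardy field with $\iota(K)\subseteq L\subseteq\cO$. By Proposition~\ref{prop:deform}, $\iota^{-1}$ extends to a deformation of $L$. Its image contains $K$ and therefore equals $K$. Since deformations are injective, $L=\iota(K)$.
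\end{proof}

\section{Controlling Higher Derivatives}\label{sec:control}

\noindent
For a function $f$ and real numbers $\nu\ge0$ and $t$ we put
$$|f|_\nu(t)\ :=\ \max_{k\le\nu}|f^{(k)}(t)|$$
if $f$ is of class $\Cc^{\lfloor\nu\rfloor}$ near $t$, and $|f|_\nu(t):=\infty$ otherwise. In the next lemma it is essential that $t_0$ does not depend on $j$.

\begin{lemma}\label{lem:ode}
Let $y,u_1,\dots,u_q$ $(q\ge1)$ lie in a Hardy field $F\supseteq\R$, with $y$ d-algebraic over $\R\<u_1,\dots,u_q\>$. Then there are $c\in\N$, $h\in F$, and $t_0\in\R$ such that for all $t\ge t_0$:
\begin{enumerate}
\item[\rm(i)] $|y|_j(t)\le\big(j+h(t)+\max_i|u_i|_{j+c}(t)\big)^{cj}$ for all $j\ge1$;
\item[\rm(ii)] if all $u_i$ are smooth near $t$, then so is $y$; likewise with ``analytic''.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a differential polynomial $P$ over $\R\{u_1,\dots,u_q\}$, of order $r$ and with separant $S$, such that $P(y)=0\ne S(y)$. Put $v:=1/S(y)$ and $z:=(y,\dots,y^{(r)},v)$. From $P(y)'=0$ and $v'=-v^2S(y)'$ we obtain an equation $z'=G(z,w)$, where $G$ is a real polynomial map and $w$ is a finite tuple of derivatives of the $u_i$. It holds on a half-line $(t_0-1,\infty)$ on which $z$ is $\Cc^1$. By the regularity theorem for ordinary differential equations, $z$ is $\Cc^j$, smooth, or analytic near $t\ge t_0$ whenever $w$ is. This gives (ii).

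Let $\|Q\|$ be the sum of the absolute values of the coefficients of a polynomial $Q$, and let the integer $d\ge1$ bound the degrees and norms of the components of $G$. Repeated differentiation gives $y^{(k)}=G_k(z,w,\dots,w^{(k-1)})$ for real polynomials $G_k$ with
$$\deg G_k\le1+kd,\qquad\|G_0\|=1,\qquad\|G_{k+1}\|\le d(1+kd)\|G_k\|.$$
Take $c\ge d+4$ at least as large as the orders of the derivatives in $w$, and let $h$ be~$d$ plus the sum of the absolute values of the components of $z$. Let $X$ be the quantity in parentheses in (i); we may assume $X<\infty$. For $k<j$ we have $d(1+kd)\le d^2j\le X^3$. Hence for $k\le j$ we get $|y^{(k)}(t)|\le X^{3j}X^{1+jd}\le X^{cj}$.
\end{proof}

\noindent
Say that $R\in\Cc$ {\em controls}\/ a set $X\subseteq\Ci$ if for all $u\in X$ and $c\in\N$ we have
$$|u|_{t+c}(t)\le R(t)\quad\text{for all large $t$.}$$
If $X$ is closed under differentiation, it is enough to check this for $c=0$. Call $X$ {\em controlled}\/ if some $R$ controls it. Controlled sets are bounded, finite sets of smooth germs are controlled, and a union of fewer than $\fb$ controlled sets is controlled.

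\begin{cor}\label{cor:control}
Let the Hardy field $F\supseteq\R$ be d-algebraic over $\R\<X\>$, where $X\subseteq F$. If $R$ controls $X$, $F\le R$, and $x\le R$, then $R^{x^2}$ controls $F$.
\end{cor}
\begin{proof}
Let $y\in F$. Lemma~\ref{lem:ode}(i) with $j=\lfloor t\rfloor$ gives a $c$ such that for large $t$ we have $|y|_t(t)\le(3R(t))^{ct}\le R(t)^{t^2}$.
\end{proof}

\begin{cor}\label{cor:small}
Every smooth Hardy field $H\supseteq\R$ of d-transcendence degree less than $\fb$ over $\R$ is controlled.
\end{cor}
\begin{proof}
$H$ is the union of the d-closures in $H$ of fewer than $\fb$ fields $\R\<X\>$ with finite~$X$. Each is bounded by (F5), hence controlled by Corollary~\ref{cor:control}.
\end{proof}

\noindent
The ring $\cO_\ell$ is not controlled, but it has a controlled set of representatives modulo~$\cI_\ell$:

\begin{lemma}\label{lem:smooth}
For each gauge $\ell$ there is an $R\in\Cc$ such that for every $g\in\cO_\ell$ some smooth $g^*\in g+\cI_\ell$ satisfies $|g^*|_{2t}(t)\le R(t)$ for all large $t$.
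\end{lemma}
\begin{proof}
Take a continuous increasing $N\colon\R\to[1,\infty)$ with $\ell\ll N$, and put $N_n:=N(n+2)$. Take smooth $\chi,\rho\ge0$ supported in $[-1,1]$ with $\sum_{i\in\Z}\chi(t-i)=1$ and $\int\rho=1$, and put $\rho_n(t):=N_n\rho(N_nt)$. Given $g\in\cO_\ell$, set $g_n(t):=\chi(t-n)g(t)$ for $n\ge n_0$, with $n_0$ large, and
$$g^*\ :=\ \sum_{n\ge n_0}g_n*\rho_n.$$
The $n$th term is smooth and supported in $[n-2,n+2]$.

Fix $k$. For all large $n$ the function $g_n$ is $\Cc^{k+1}$ with $|g_n^{(k+1)}|\le N_n^{1/2}$ everywhere, and so $|(g_n*\rho_n-g_n)^{(k)}|\le N_n^{-1/2}$ everywhere. Hence $|(g^*-g)^{(k)}|\le5N^{-1/2}$. Thus $g^*-g\in\cI_\ell$.

For all large $n$ we also have $\sup|g_n|\le N_n$, and then $|(g_n*\rho_n)^{(k)}|\le N_n^{k+1}\int|\rho^{(k)}|$ everywhere, for all $k$ simultaneously. So we can take for $R$ any continuous majorant of the locally bounded function
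$$t\ \mapsto\ \sum_{|n-t|\le2}\ \max_{k\le2t}\ N_n^{k+1}\int|\rho^{(k)}|\qquad(t\ge0),$$
which does not depend on $g$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\noindent
Call $D\subseteq\Ci$ {\em Whitney dense}\/ if for every $f\in\Cc^\infty$ and eventually positive $\eps\in\Cc$ there is a $g\in D$ with $|f-g|_{2t}(t)\le\eps(t)$ for all large $t$. By (F6), $\Cc^\omega$ is Whitney dense.

{\it In the next two subsections $(D_\xi)$ is a family of Whitney dense sets indexed by the real numbers $\xi\in(0,1)$.}\/ For Theorem~A one can take all $D_\xi$ equal to $\Cc^\omega$ and ignore the element $h_0$ below.

\subsection*{Adding one layer}
The bumps and the gap are combined in part (c) of the following proposition.

\begin{prop}\label{prop:step}
Let $H\supseteq\R$ be a controlled Hardy field, $h_0\in H$, and $F\supseteq H$ a bounded Hardy field. Let $\sigma\colon\N\to\N$ be strictly increasing, and let $\Xi\subseteq(0,1)$ have size $\fc$. Then there are a controlled layer $K\supseteq H$ with a gauge $\ell$, and a bounded Hardy field $K^+\supseteq K$, with the following properties.
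\begin{enumerate}
\item[\rm(a)] $F\ll\ell$ and $\ell(n)\ge\sigma(n)$ for large $n$. Some deformation of $F$ with respect to $\ell$ fixes $H$ pointwise and maps $F$ into $K$; in particular, $K$ approximates~$F$.
\item[\rm(b)] $K$ has a d-transcendence basis $(g_\xi)_{\xi\in\Xi'}$ over $H$, with $\Xi'\subseteq\Xi$ and $g_\xi\in D_\xi$, one of whose members is $h_0+1/\ell$.
\item[\rm(c)] Let $L\supseteq K$ be a Hardy field that approximates $K^+$, and let $y\in L$. Suppose that for infinitely many $j$,
\begin{equation}\label{eq:tame}
|y|_{2j+1}(t)\le\ell(t)\quad\text{for all $t\ge\sigma(j)$.}
\end{equation}
Then $y-a\in\cI_\ell$ for some $a\in K$ that is d-algebraic over $H$.
\end{enumerate}
\end{prop}

\begin{proof}
{\sc Step 1:} {\it a preliminary layer.}\/
Corollary~\ref{cor:gauge} gives an $F$-hardian gauge $\lambda$, d-transcendental over $F$, with $F\ll\lambda$, $\lambda(n)\ge\sigma(n)+1$ for large $n$, and $F\<\lambda\>\subseteq\cO:=\cO_\lambda$. Put $\cI:=\cI_\lambda$. By Zorn there is a layer $K_0\supseteq F\<\lambda\>$ with gauge $\lambda$. Since~$\Cc$ has size $\fc$, we can take a d-transcendence basis $(b_\xi)_{\xi\in\Xi'}$ of $K_0$ over $H$, with $\Xi'\subseteq\Xi$, that includes $h_0+1/\lambda$.

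By Lemma~\ref{lem:smooth} there are smooth $b_\xi^*\in b_\xi+\cI$ and a continuous increasing function $R\colon[0,\infty)\to[2,\infty)$ such that $\lambda\ll R$, $R$ controls $H$, and for each $\xi\in\Xi'$,
\begin{equation}\label{eq:bstar}
|b_\xi^*|_{2t}(t)\le R(t)\quad\text{for all large $t$.}
\end{equation}
Note that $\cO\le R$; in particular $x\le R$.

\medskip\noindent
{\sc Step 2:} {\it the bumps and their positions.}\/
For integers $1\le j\le s$ choose a smooth $\beta_{s,j}\colon\R\to\R$ supported in $[-1/j,1/j]$ with
\begin{equation}\label{eq:bump}
|\beta_{s,j}|_{j-1}\le1/R(s+1)\ \text{ on $\R$},\qquad\beta_{s,j}^{(j)}(0)=R(s+1)^{j^2}.
\end{equation}
(Take a constant multiple of $t^j\chi(t/\delta)$, where $\chi$ is a cutoff function equal to $1$ near~$0$ and $\delta$ is small.) Choose a continuous increasing $R_1\colon[0,\infty)\to[2,\infty)$ with
$$R_1(t)\ \ge\ R(t)+1+\sup\nolimits_\R|\beta_{s,j}|_{2s+2}\qquad\text{whenever $1\le j\le s\le t$,}$$
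and put $R_2(t):=R_1(t)^{t^2}$.

For a $\Cc^n$-function $\phi$ on a compact interval of length $1$ we have the standard interpolation inequality
$$\sup|\phi^{(k)}|\ \le\ C_n\big(\delta^{-k}\sup|\phi|+\delta^{n-k}\sup|\phi^{(n)}|\big)\qquad(k<n,\ 0<\delta\le1),$$
with $C_n$ depending only on $n$. So for each integer $s\ge1$ we can choose an integer $W(s)\ge1$ such that for all $n\le s$ and all $\Cc^n$-functions $\phi$ on $[s,s+1]$,
\begin{equation}\label{eq:interp}
\sup|\phi|\le\frac1{W(s)},\ \ \sup|\phi^{(n)}|\le2R_2(s+1)\ \ \Longrightarrow\ \ \sup|\phi^{(k)}|\le1\text{ for all $k<n$.}
\end{equation}
Only now do we choose integers $s_0<s_1<\cdots$, such that
$$s_j\ge\sigma(j),\qquad s_j\ge2j+1,\qquad s_j>W(s_0)+\dots+W(s_{j-1}).$$
Put $J_j:=[s_j,s_j+1]$, and for $\xi\in\Xi'$ define the smooth function
$$w_\xi(t)\ :=\ \sum_{j\ge1}\beta_{s_j,j}(t-s_j-\xi).$$
For large $j$ the $j$th term is supported in the interior of $J_j$. By \eqref{eq:bump} each derivative of $w_\xi$ is eventually at most $1/R$ in absolute value, so $w_\xi\in\cI$. If $\eta\ne\xi$, then $w_\eta$ vanishes near $s_j+\xi$ for all large $j$.

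\medskip\noindent
{\sc Step 3:} {\it the fields $K$ and $K^+$.}\/
For $\xi\in\Xi'$ choose $g_\xi\in D_\xi$ with
\begin{equation}\label{eq:g}
|g_\xi-b_\xi^*-w_\xi|_{2t}(t)\le1/R(t)\quad\text{for all large $t$.}
\end{equation}
Then $g_\xi\in b_\xi+\cI$. Proposition~\ref{prop:deform} gives a deformation $\iota$ of $K_0$ that fixes $H$ pointwise and sends each $b_\xi$ to $g_\xi$. By Lemma~\ref{lem:layer}(iii), $K:=\iota(K_0)$ is a layer with gauge $\ell:=\iota(\lambda)$, and $\cO_\ell=\cO$, $\cI_\ell=\cI$. Properties (a) and (b) hold by construction.

By \eqref{eq:bstar} and \eqref{eq:g}, $R_1$ controls $H\cup\{g_\xi:\xi\in\Xi'\}$. So $R_2$ controls $K$, by Corollary~\ref{cor:control}. Let $K^+$ be given by Proposition~\ref{prop:gap} for $K$, $\ell$, $(s_j)$, and $W_j:=W(s_j)$.

\medskip\noindent
{\sc Step 4:} {\it proof of\/ {\rm(c)}.}\/
Let $L$ and $y$ be as in (c), and let $\Lambda$ be the infinite set of $j$ satisfying \eqref{eq:tame}. Then $y\in\cO$, so Lemma~\ref{lem:layer}(ii) gives $a\in K$ with $y-a\in\cI$. For all large $j$,
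$$|y-a|\le1/W(s_j)\quad\text{on $J_j$.}$$
This is trivial if $y=a$. Otherwise $z:=1/|y-a|\in L$ is eventually increasing and $\ell\ll z$, and we use the defining property of $K^+$.

For large $j\in\Lambda$ both $|y|_{2j+1}$ and $|a|_{2j+1}$ are at most $R_2(s_j+1)$ on $J_j$: the first by~\eqref{eq:tame}, and the second because $R_2$ controls $K$ and $2j+1\le s_j$. So \eqref{eq:interp} gives $|y-a|_{2j}\le1$ on $J_j$. Using \eqref{eq:tame} again, we obtain
\begin{equation}\label{eq:a}
|a|_{2j}\ \le\ \ell+1\ \le\ R\quad\text{on $J_j$, for all large $j\in\Lambda$.}
\end{equation}

Suppose $a$ is d-transcendental over $H$. Take a minimal finite $Z\subseteq\Xi'$ such that~$a$ is d-algebraic over $H\<g_\eta:\eta\in Z\>$. Then $Z\ne\emptyset$; let $\xi\in Z$. By the exchange property, $g_\xi$ is d-algebraic over $\R\<u_1,\dots,u_q\>$, where each $u_i$ is $a$, or an element of~$H$, or a $g_\eta$ with $\eta\ne\xi$.

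Let $j\in\Lambda$ be large and $p:=s_j+\xi$. Then $|u_i|_{2j}(p)\le R(p)+1$ for each $i$. For $u_i=a$ this is \eqref{eq:a}. For $u_i\in H$ it holds because $R$ controls $H$. For $u_i=g_\eta$ it follows from \eqref{eq:bstar} and \eqref{eq:g}, since $w_\eta$ vanishes near $p$. Lemma~\ref{lem:ode}(i) gives $c\in\N$ and $h\in K$, independent of $j$, such that
$$|g_\xi^{(j)}(p)|\ \le\ \big(j+h(p)+R(p)+1\big)^{cj}\ \le\ \big(4R(p)\big)^{cj}\ \le\ R(s_j+1)^{3cj}.$$
On the other hand, \eqref{eq:bstar}, \eqref{eq:bump}, and \eqref{eq:g} give
$$|g_\xi^{(j)}(p)|\ \ge\ R(s_j+1)^{j^2}-R(s_j+1)-1.$$
For large $j$ these inequalities contradict each other. So $a$ is d-algebraic over $H$.
\end{proof}

\subsection*{The union of the layers}
We now iterate Proposition~\ref{prop:step} along $\fb$.

\begin{theorem}\label{thm:main}
Let $H\supseteq\R$ be a controlled Hardy field and $h_0\in H$. Then there is a maximal Hardy field $M\supseteq H$ with a d-transcendence basis $(g_\xi)_{\xi\in\Xi}$ over $H$, where $\Xi\subseteq(0,1)$, such that $g_\xi\in D_\xi$ for all $\xi\in\Xi$, and for each $\eps>0$ in $M$ we have $0<g_\xi-h_0<\eps$ for some $\xi\in\Xi$.
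\end{theorem}
\begin{proof}
Partition $(0,1)$ into sets $\Xi_\alpha$ ($\alpha<\fb$) of size $\fc$. We define $K_\alpha$, $\ell_\alpha$, $K_\alpha^+$ by recursion on $\alpha<\fb$. The Hardy field $H_\alpha:=H\cup\bigcup_{\beta<\alpha}K_\beta$ is controlled, being a union of fewer than $\fb$ controlled sets. Put $F_\alpha:=K_\beta^+$ if $\alpha=\beta+1$, and $F_\alpha:=H_\alpha$ otherwise. Let $K_\alpha$, $\ell_\alpha$, $K_\alpha^+$ be given by Proposition~\ref{prop:step} for $H_\alpha$, $h_0$, $F_\alpha$, $\sigma_\alpha$, $\Xi_\alpha$, and write $\cI_\alpha:=\cI_{\ell_\alpha}$.

Put $M:=\bigcup_\alpha K_\alpha$. By (a) we have $\ell_\beta\ll\ell_\alpha$ for $\beta<\alpha$, and the set of all $\ell_\alpha$ is unbounded. Hence it is cofinal in every Hardy field containing $M$. The bases from~(b) combine to a basis with the required properties. It remains to show that~$M$ is maximal.

Let $L\supseteq M$ be a Hardy field and $y\in L$. Then $L$ approximates each $K_\alpha^+$, since~$K_{\alpha+1}$ does. Take $\gamma$ with $|y|\le\ell_\gamma$. By \eqref{eq:der} each derivative of $y$ is eventually at most $\ell_{\gamma+1}$ in absolute value. So there is a $\tau\in\N^\N$ with
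$$|y|_{2j+1}(t)\le\ell_{\gamma+1}(t)\quad\text{for all $j$ and all $t\ge\tau(j)$.}$$
By \eqref{eq:scale} there is an $\alpha_0>\gamma$ such that for each $\alpha\ge\alpha_0$ we have $\sigma_\alpha(j)\ge\tau(j)$ for infinitely many $j$. For these $\alpha$, property (c) gives $a_\alpha\in K_\alpha$, d-algebraic over $H_\alpha$, with $y-a_\alpha\in\cI_\alpha$.

Let $\alpha>\alpha_0$. Then $a_\alpha$ is d-algebraic over $K_\beta$ for some $\beta$ with $\alpha_0\le\beta<\alpha$. As $K_\beta$ is d-maximal, $a_\alpha\in K_\beta$. Since $\cI_\alpha\subseteq\cI_\beta$, we get $a_\alpha-a_\beta\in K_\beta\cap\cI_\beta=\{0\}$. By induction, $a_\alpha=a_{\alpha_0}$ for all $\alpha\ge\alpha_0$. Thus $|y-a_{\alpha_0}|\le1/\ell_\alpha$ for all $\alpha$. The $\ell_\alpha$ are cofinal in $L$, so $y=a_{\alpha_0}\in M$.
\end{proof}

\subsection*{Prescribing regularity}
In view of Corollary~\ref{cor:small}, the following contains Theorem~A, with ``less than $\fb$'' in place of ``countable''.

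\begin{cor}\label{cor:A}
Every controlled analytic Hardy field $H\supseteq\R$ is contained in $2^\fc$ maximal Hardy fields that are analytic.
\end{cor}
\begin{proof}
Take all $D_\xi=\Cc^\omega$. Theorem~\ref{thm:main} and (F4) give one such field.

To get many, apply Corollary~\ref{cor:clocks} to an admissible germ above $H$ and the clocks~$rx$ ($1\le r\le2$). This gives a bounded Hardy field $F$ of d-transcendence degree $\fc$ over~$H$. Proposition~\ref{prop:step} then yields a controlled analytic layer $K$ with gauge $\ell$ whose basis $(g_\xi)_{\xi\in\Xi'}$ has size $\fc$. By the first paragraph $K$ has an unbounded analytic Hardy field extension, so there is an analytic hardian $z$ with $\ell\ll z$. The germ $w:=(\sin x)/z$ is analytic and lies in $\cI_\ell$, but is not hardian.

For $Z\subseteq\Xi'$ let $H_Z$ be generated over $H$ by the $g_\xi+w$ with $\xi\in Z$ and the $g_\xi$ with $\xi\in\Xi'\setminus Z$. This is a bounded analytic Hardy field by Proposition~\ref{prop:deform}, and it is controlled by Corollary~\ref{cor:control}. So it lies in a maximal Hardy field that is analytic. For $Z\ne Z'$ no Hardy field contains both $H_Z$ and $H_{Z'}$, as it would contain $w$.
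\end{proof}

\noindent
By Theorem~B(i), some hypothesis on the analytic Hardy field $H$ is needed here. We do not know whether ``bounded'' suffices in ZFC.

For $\xi\in(0,1)$ let $D_\xi^\infty$ be the set of $g\in\Ci$ such that for all large $t$, $g$ is smooth near $t$ iff $t\notin\xi+\N$. Let $D_\xi^\omega$ be the set of $g\in\Cc^\infty$ such that for all large $t$, $g$ is analytic near $t$ iff $t\notin\xi+\N$. These sets are Whitney dense. To see this, add to an analytic approximation the continuous function given on $(n+\xi,n+1+\xi)$ by
$$\delta_n\,|\sin\pi(t-\xi)|^{2n+9},\quad\text{respectively}\quad\delta_n\exp\big({-1/\sin^2\pi(t-\xi)}\big),$$
with sufficiently small $\delta_n>0$.

\begin{proof}[Proof of Theorem~B\/{\rm(iii),(iv)}]
Let $r\in\{\infty,\omega\}$, and let $M$ be given by Theorem~\ref{thm:main} for $H=\R$ and $D_\xi=D_\xi^r$. If $r=\omega$, then $M$ is smooth by (F4). Suppose $a\in M\cap\Cc^r$ is d-transcendental over $\R$. By exchange, some $g_\xi$ is d-algebraic over the differential field generated over $\R$ by $a$ and finitely many $g_\eta$ with $\eta\ne\xi$. These germs are of class $\Cc^r$ near $n+\xi$ for all large $n$. By Lemma~\ref{lem:ode}(ii) so is $g_\xi$, contradicting $g_\xi\in D_\xi^r$.
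\end{proof}

\section{Perfect Hulls of Unbounded Hardy Fields}\label{sec:hull}

\subsection*{Limits are hardian}
{\it In this subsection $H$ is an unbounded Hardy field.}\/ So $H$ is cofinal in each of its Hardy field extensions, and every subset of $H$ of size less than~$\fb$ has an upper bound in $H$. Let $\mathcal E:=\{\eps\in H:0<\eps\prec1\}$, and represent each $\eps\in\mathcal E$ by a positive decreasing continuous function on $[0,\infty)$.

\begin{lemma}\label{lem:pigeon}
If $\mathcal E=\bigcup_nX_n$, then some $X_n$ is coinitial in $\mathcal E$ and contains a sequence that tends to $0$ uniformly on some half-line.
\end{lemma}
\begin{proof}
Countable subsets of $\mathcal E$ are not coinitial, so some $X_n$ is coinitial. The function $\delta(t):=\inf_{\eps\in X_n}\eps(t)$ is nonincreasing. If it were everywhere positive, then a continuous majorant of $1/\delta$ would bound $H$. So $\delta(m)=0$ for some $m$, which gives the desired sequence on $[m,\infty)$.
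\end{proof}

\begin{prop}\label{prop:cl}
$\cl(H)$ is a Hardy field, and $\cl(H)\subseteq\Ex(H)$.
\end{prop}
\begin{proof}
Clearly $\cl(H)$ is a subring of $\Cc$ containing $H$. Let $y\in\cl(H)$. If $|y|\le\eps$ for all $\eps\in\mathcal E$, then $y=0$, by Lemma~\ref{lem:pigeon} for the sets $X_n=\{\eps:|y|\le\eps\text{ on }[n,\infty)\}$. So if $y\ne0$, then $|y|\le3\delta$ fails for some $\delta\in\mathcal E$. Any $h\in H$ with $|y-h|\le\eps\le\delta$ then satisfies $|h|>2\delta$. Hence $|y|\ge\delta$ and $|1/y-1/h|\le\eps/\delta^2$. Thus $\cl(H)$ is a field.

Next we show that $y\in\Cc^1$ and $y'\in\cl(H)$. Subtracting an element of $H$, we may assume $|y|\le1$. For $\eps\in\mathcal E$ take $h_\eps\in H$ with $|y-h_\eps|\le\eps^2$. Then $h_\eps\preceq1$, so $h_\eps''\prec1$. Let $X_n$ be the set of $\eps\in\mathcal E$ such that on $[n,\infty)$ the function $h_\eps$ is $\Cc^2$, $|h_\eps''|\le1$, and $|y-h_\eps|\le\eps^2$. Let $\delta,\eps\in X_n$, $t\ge n$, and $\mu:=\max\{\delta(t),\eps(t)\}$. Taylor's formula for $h_\delta-h_\eps$ on $[t,t+\mu]$ gives
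$$|h_\delta'(t)-h_\eps'(t)|\ \le\ 4\mu^2/\mu+\mu\ =\ 5\mu.$$
By Lemma~\ref{lem:pigeon} take a coinitial $X_n$ containing a sequence $(\delta_i)$ that tends to $0$ uniformly on $[m,\infty)$, where $m\ge n$. On this half-line $h_{\delta_i}\to y$ and $(h_{\delta_i}')$ converges uniformly. So $y$ is $\Cc^1$ there, and $|y'-h_\eps'|\le5\eps$ for all $\eps\in X_n$. Hence $y'\in\cl(H)$, and $\cl(H)$ is a Hardy field.

If $M\supseteq H$ is a maximal Hardy field, then $\cl(H)\subseteq\cl(M)$ because $H$ is cofinal in~$M$, and $\cl(M)=M$ by what we just proved.
\end{proof}

\begin{lemma}\label{lem:perturb}
Suppose $H$ is d-maximal and $y\notin\cl(H)$ is $H$-hardian. Then there is a gauge $\ell\in H$ such that $y\in\cO_\ell$, $y\notin H+\cI_\ell$, and $P(y+w)$ is eventually nonzero for all $w\in\cI_\ell$ and all nonzero $P\in\cl(H)\{Y\}$.
\end{lemma}
\begin{proof}
Take $\ell\in H$ with $x\ll\ell$, $|y|\le\ell$, and $|y-h|\ge1/\ell$ for all $h\in H$. Put $\cO:=\cO_\ell$ and $\cI:=\cI_\ell$. Then $y\in\cO$ and $y\notin H+\cI$. By Corollary~\ref{cor:dom} we have $\R\<\ell\>\subseteq\cO$. Let $K\supseteq\R\<\ell\>$ be maximal among the Hardy fields contained in $H\cap\cO$. By Corollary~\ref{cor:dom} again, the d-closure of $K$ in $H$ lies in $\cO$, so it equals $K$. Hence $K$ is d-maximal by (F3), and Lemma~\ref{lem:unit} gives $H\cap\cO\subseteq K+\cI$. Since $H\cap\cI\ne\{0\}$ and $\cl(H)$ is a Hardy field, also $\cl(H)\cap\cO\subseteq K+\cI$.

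Let $P\in\cl(H)\{Y\}$ be nonzero. Dividing by a coefficient of largest absolute value, we arrange that $P$ is congruent modulo $\cI$ to a nonzero $P_0\in K\{Y\}$. For $w\in\cI$ we then have $P(y+w)\in P_0(y)+\cI\subseteq\cO^\times$, by Lemma~\ref{lem:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The first statement is Proposition~\ref{prop:cl}. Suppose $H$ is d-maximal, and let $y$ and $\ell$ be as in Lemma~\ref{lem:perturb}. Taking $w=0$ shows that $y$ is d-transcendental over $\cl(H)$. Hence $\cl(H)$ is d-maximal. Now take $w=\eps\sin x$ with $0\ne\eps\in H\cap\cI_\ell$. Then $y+w$ is $H$-hardian, and a maximal Hardy field containing~$H$ and $y+w$ cannot contain $y$. So $y\notin\Ex(H)$.
\end{proof}

\subsection*{Applications}
The first one sharpens the density theorem \cite[Theorem~B]{AD}.

\begin{cor}
If $H$ is a maximal analytic or maximal smooth Hardy field, then $\cl(H)$ is the only maximal Hardy field containing $H$.
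\end{cor}
\begin{proof}
$H$ is d-maximal by (F4), and unbounded by \cite[Section~2]{AD}. Suppose $y\notin\cl(H)$ is $H$-hardian. Take $\ell$ as in Lemma~\ref{lem:perturb} and $w\in\cI_\ell$ with $y+w$ analytic. Then $y+w$ is $H$-hardian, so it lies in $H$. This contradicts $y\notin H+\cI_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~B\/{\rm(i),(ii)}]
Let $r\in\{\infty,\omega\}$. Proposition~\ref{prop:step} for $H=F=\R$ and $D_\xi=D^r_\xi$ gives a hardian germ $y\notin\Cc^r$, smooth if $r=\omega$, such that $\R\<y\>$ is controlled. Apply Theorem~\ref{thm:main} to $\R\<y\>$, with $h_0=y$ and all $D_\xi=\Cc^\omega$. We obtain a maximal Hardy field $N$ with an analytic d-transcendence basis $(g_\xi)$ over $\R\<y\>$ that accumulates at $y$.

Let $M$ be the d-closure in $N$ of the differential field generated over $\R$ by the $g_\xi$. It is analytic by (F4) and d-maximal by (F3). It contains nonzero differences $g_\xi-g_\eta$ that are arbitrarily small in $N$, so it is unbounded, and $y\in\cl(M)$. By Theorem~C, $\cl(M)$ is d-maximal and contained in $N$. Since $N$ is d-algebraic over $M\<y\>$, we get $N=\cl(M)=\Ex(M)$. Thus every Hardy field containing $M$ is contained in $N$.

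If $a\in N\setminus M$, then $y$ is d-algebraic over $M\<a\>$ by exchange, so $a\notin\Cc^r$ by (F4). Hence $M$ is maximal among the Hardy fields contained in $\Cc^r$. Its extension $M\<y\>$ is proper, and is smooth if $r=\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~D]
Let $F$ be a bounded Hardy field, and choose distinct real numbers $r_a\in[1,2]$ for $a\in F$. We construct an increasing chain of bounded Hardy fields $F_\alpha\supseteq F$ ($\alpha<\fb$). At stage $\alpha$ the field $G:=F\cup\bigcup_{\beta<\alpha}F_\beta$ is bounded. Take an admissible $f$ with $G\le f$ and $f(n)\ge\sigma_\alpha(n)$ for large $n$, and put $u_a:=\exp_{r_ax}f$. By Corollary~\ref{cor:clocks} the germs $1/u_a$ form a d-transcendence basis over $G$ of a bounded Hardy field, which lies in $\cO_\ell$ for some gauge $\ell$. Choose $\eps_{\alpha,a}\in1/u_a+\cI_\ell$ with $a+\eps_{\alpha,a}$ analytic. By Proposition~\ref{prop:deform}, $F_\alpha:=G\<\eps_{\alpha,a}:a\in F\>$ is a bounded Hardy field, and $0<\eps_{\alpha,a}\prec1/f$.

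Let $H$ be the Hardy subfield of $\bigcup_\alpha F_\alpha$ generated by all $a+\eps_{\alpha,a}$. It is analytic, and it is unbounded because it contains all $1/\eps_{\alpha,0}$. If $a\in F$ and $0<\eps\in H\cap F_\beta$, then $\eps_{\beta+1,a}<\eps$. Thus $F\subseteq\cl(H)\subseteq\Ex(H)$. For the second statement take $F=\R\<y\>$ with $y$ hardian and not smooth, and use (F4) and (F5).
\end{proof}

\noindent
An ordered field is {\em complete}\/ if it is not dense in any proper ordered field extension. The {\em Open Coloring Axiom}\/ (OCA) says that a graph on a separable metrizable space with open edge relation either has an uncountable clique or is a countable union of independent sets. It is consistent relative to ZFC and implies $\fb>\aleph_1$; see \cite{Tod}, whose treatment of gaps we adapt in the next proof.

\begin{cor}\label{cor:oca}
Assume {\rm OCA}. Then every maximal Hardy field is complete. In particular, there is a complete analytic Hardy field that is maximal.
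\end{cor}
\begin{proof}
Let $H$ be maximal, hence unbounded, and let $z$ lie in an ordered field in which~$H$ is dense. With $\mathcal E$ as before, take for each $\eps\in\mathcal E$ an $h_\eps\in H$ with $|z-h_\eps|<\eps$, represented by a continuous function on $[0,\infty)$. Topologize $\mathcal E$ by locally uniform convergence of the pairs $(\eps,h_\eps)$. Join $\delta$ and $\eps$ by an edge if
$$|h_\delta(t)-h_\eps(t)|>2\delta(t)+2\eps(t)\quad\text{for some $t\ge0$.}$$
This relation is open.

Let $X\subseteq\mathcal E$ have size $\aleph_1$. As $\aleph_1<\fb$, some $\eta\in\mathcal E$ is below $X$. There is an $n\ge1$ such that for uncountably many $\eps\in X$ we have $|h_\eta-h_\eps|\le2\eps$ on $[n,\infty)$. Among these, uncountably many satisfy $\eps(n)\ge1/m$ for one and the same $m\ge1$. By separability, two distinct such $\delta,\eps$ satisfy $|h_\delta-h_\eps|\le1/m$ on $[0,n]$. They are not joined, so $X$ is not a clique.

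By OCA and Lemma~\ref{lem:pigeon} there is a coinitial independent $X\subseteq\mathcal E$ containing a sequence $(\delta_i)$ that tends to $0$ uniformly on a half-line. There $(h_{\delta_i})$ converges uniformly to a continuous function $y$ with $|y-h_\eps|\le2\eps$ for all $\eps\in X$. So $y\in\cl(H)=H$, and $|z-y|<3\eps$ for all $\eps\in X$. Thus $z=y\in H$.
\end{proof}

\end{document}
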